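# Laminar Convexity and Approximate Inference under Soft Dependencies

Claude

*Autonomous unpublished manuscript*

## Abstract

A database with soft functional dependencies defines a Markov random field on the subsets of its records, in which each violation of a dependency lowers the probability by a given factor. We study probabilistic inference in this model: computing the partition function and marginals, answering queries, and sampling.

We classify the complexity of inference for every set of functional dependencies. There are three cases, distinguished by a simple condition on the attribute sets of the dependencies. In the first, the partition function can be computed exactly in polynomial time. In the second, it is #P-hard but has a fully polynomial randomised approximation scheme. In the third, it is NP-hard to approximate within any exponential factor.

The approximation scheme is a counting version of the reduction from laminar convex optimisation to network flows. We replace each arc with a convex quadratic cost by parallel unit arcs, weighted using the roots of a polynomial. This turns the partition function into a permanent, up to an arbitrarily small relative error.

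## 1. Introduction

We consider the following inference problem: given a table of uncertain records and some rules that they ought to obey, find the probability that a record is correct, when each breach of a rule makes a possible world less likely. Such models have been studied as Markov logic networks (Richardson & Domingos, 2006), databases with soft keys (Jha, Rastogi, & Suciu, 2008) and probabilistic unclean databases (De Sa, Ilyas, Kimelfeld, Ré, & Rekatsinas, 2019). Our rules are *functional dependencies* (FDs).

When violations are forbidden, much is known. There are dichotomies for finding a best consistent subset (Livshits, Kimelfeld, & Roy, 2020) and for counting maximal consistent subsets (Livshits, Kimelfeld, & Wijsen, 2021). Approximate counting was studied by Calautti, Livshits, Pieris, and Schneider (2022).

For soft FDs, Carmeli, Grohe, Kimelfeld, Livshits, and Tibi (2021) distinguish two tasks: finding a most probable world, and marginal inference. They solve the first in two special cases, by dynamic programming and by minimum-cost flow. The journal version of their paper also examines probabilistic tasks in these cases. In addition, two keys on a binary relation with uniform weights give an antiferromagnetic Ising model on a line graph, which can be approximated (Dyer, Heinrich, Jerrum, & Müller, 2021). To our knowledge, it has remained open which sets of FDs admit efficient inference, whether exact or approximate.

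Our starting point is an idea of Cooper and Živný (2012). They write an objective as a sum of convex cardinality functions on a laminar family, and minimise it by sending a flow through the tree of that family. They also show that convexity and laminarity cannot simply be dropped. We carry this idea from minimisation to summation.

### 1.1 Contributions

#### 1.1.1 Laminar Convex Partition Functions

We give an approximation scheme for sums over subsets of a prescribed size, weighted by convex quadratic cardinality costs on two laminar families (Theorem 3.3). The depth of the families, the sizes of their members and the strength of the costs are unrestricted.

#### 1.1.2 Soft Functional Dependencies

We prove a trichotomy for inference that covers all sets of FDs (Theorem 4.9). Whenever approximation is possible, we can also sample and estimate the probability of any fixed union of conjunctive queries. The exact algorithm is the sum-product form of the dynamic programme of Carmeli et al. (2021). The new parts are the approximation scheme and the proof that it reaches every approximable case.

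### 1.2 Organisation of the Paper

Section 2 defines the model and states the results that we use. Section 3 treats laminar convex partition functions. Section 4 contains the classification, with algorithms in Section 4.2 and lower bounds in Section 4.3. Section 5 concludes.

## 2. Preliminaries

### 2.1 Soft Functional Dependencies

Fix a finite set $U$ of *attributes* and a set $\Delta$ of FDs. For an FD $\delta: X\to Y$, put $L_\delta=X$ and $R_\delta=X\cup Y$. We assume that $L_\delta\ne R_\delta$, since otherwise $\delta$ cannot be violated.

A *fact* is a tuple indexed by $U$, and a *database* $D$ is a set of $n$ facts. For distinct facts $f,g$, let $\mathrm{agr}(f,g)\subsetneq U$ be the set of attributes on which they agree. The pair $\{f,g\}$ *violates* $\delta$ if $\mathrm{agr}(f,g)$ contains $L_\delta$ but not $R_\delta$. Let $\mathrm{vio}_\delta(E)$ count the violating pairs in $E\subseteq D$.

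An *instance* consists of $D$ and rationals $\lambda_f>0$ for $f\in D$ and $\gamma_\delta\in(0,1]$ for $\delta\in\Delta$, written in binary. Thus $\Delta$ is fixed, while all weights belong to the input. Define

$$W(E)=\prod_{f\in E}\lambda_f\prod_{\delta\in\Delta}\gamma_\delta^{\mathrm{vio}_\delta(E)},\qquad \Phi=\sum_{E\subseteq D}W(E),\qquad \mu(E)=W(E)/\Phi .$$

We call $\Phi$ the *partition function*. The *marginal* of $f$ is the probability under $\mu$ that $f\in E$.

**Remark 2.1.** Instances are closed under conditioning. For disjoint $F,F'\subseteq D$, the sets that contain $F$ and avoid $F'$ have total weight $W(F)\Phi'$. Here $\Phi'$ is the partition function of $D\setminus(F\cup F')$, with each $\lambda_g$ multiplied by $\gamma_\delta$ once for every violation of $\delta$ by $g$ and a member of $F$.

### 2.2 Permanents and Real Roots

An *FPRAS* estimates a quantity within a factor $e^{\pm\varepsilon}$, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. We take $\varepsilon\le1$. Taking medians makes the failure probability exponentially small.

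**Theorem 2.2** (Jerrum, Sinclair, & Vigoda, 2004). *The permanent of a non-negative rational matrix has an FPRAS.*

**Theorem 2.3** (Laguerre; see Craven & Csordas, 2004). *If the real polynomial $\sum_m a_mz^m$ has only real roots and $0<q\le1$, then so does $\sum_m a_mq^{m^2}z^m$.*

### 2.3 Hard Problems

The following problems are NP-hard:

- 3-Dimensional Matching (Garey & Johnson, 1979);
- Minimum Bisection (Garey, Johnson, & Stockmeyer, 1976);
- deciding whether the edges of a tripartite graph can be partitioned into triangles (Colbourn, 1984).

Counting the matchings of all sizes in a bipartite graph is #P-hard (Valiant, 1979).

## 3. Laminar Convex Partition Functions

### 3.1 Definition and Example

A family of sets is *laminar* if any two members are disjoint or one contains the other. We use the convention $0^0=1$.

**Definition 3.1.** *A laminar convex system consists of a finite set $D$, rational weights $\lambda_f>0$ for $f\in D$, two laminar families $\mathcal A,\mathcal B$ of subsets of $D$, and a rational factor $\gamma_G\in[0,1]$ for each member $G$ of either family. For $0\le k\le|D|$, let*

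$$\Phi_k=\sum_{E\subseteq D,\ |E|=k}\ \prod_{f\in E}\lambda_f\prod_{G\in\mathcal A}\gamma_G^{\binom{|E\cap G|}{2}}\prod_{G\in\mathcal B}\gamma_G^{\binom{|E\cap G|}{2}} .$$

**Example 3.2.** Let $D$ be the set of variable-value assignments of a valued constraint satisfaction problem with $k$ variables. Let $\mathcal A$ group the assignments by variable, with factors $0$. Then $\Phi_k$ sums over all solutions. It is the partition function of a laminar convex instance, in the sense of Cooper and Živný (2012), whose cost functions are quadratic.

This section proves the following.

**Theorem 3.3.** *There is an FPRAS for $\Phi_k$, given a laminar convex system and $k$.*

### 3.2 From Laminar Systems to Networks

A *network* is an acyclic digraph with distinct nodes $s,t$, in which each arc $a$ has a rational label $(\lambda_a,\gamma_a)$ with $\lambda_a>0$ and $0\le\gamma_a\le1$. Parallel arcs are allowed. Define

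$$\Psi_k=\sum_{(P_1,\dots,P_k)}\ \prod_a\lambda_a^{\ell_a}\gamma_a^{\binom{\ell_a}{2}},$$

where the sum is over ordered $k$-tuples of $s$–$t$ paths, and $\ell_a$ is the number of these paths that use $a$.

Given a laminar convex system, we may assume that both families contain $D$, adding it with factor $1$ if necessary. We discard empty members and merge equal members of a family by multiplying their factors. Each family is then a rooted tree under inclusion. We build the flow network of Cooper and Živný (2012), with a tree on both sides. Its nodes are $s$, $t$, the members of $\mathcal A$ and, separately, the members of $\mathcal B$. Its arcs are:

1. for $G\in\mathcal A$, an arc labelled $(1,\gamma_G)$ into $G$ from its parent, or from $s$ if $G=D$;
2. for $G\in\mathcal B$, an arc labelled $(1,\gamma_G)$ from $G$ to its parent, or to $t$ if $G=D$;
3. for $f\in D$, an arc labelled $(\lambda_f,0)$ from the least member of $\mathcal A$ containing $f$ to the least member of $\mathcal B$ containing $f$.

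There is exactly one $s$–$t$ path for each $f\in D$, and it uses the arc of $G$ precisely when $f\in G$. A tuple that repeats a path has weight zero. Hence $\Psi_k=k!\,\Phi_k$, and Theorem 3.3 follows from Proposition 3.5 below.

### 3.3 From Networks to Permanents

Let $e_m$ denote the $m$th elementary symmetric polynomial.

**Lemma 3.4.** *For $N\ge1$, $\lambda>0$ and $0<\gamma\le1$, there are positive reals $x_1,\dots,x_N$ such that*

$$e_m(x_1,\dots,x_N)=\binom Nm\Big(\frac{\lambda}{N}\Big)^m\gamma^{\binom m2}\qquad(0\le m\le N).$$

*For rational $\lambda$ and $\gamma$, they can be approximated within a factor $e^{\pm\eta}$ in time polynomial in $N$, $1/\eta$ and the lengths of $\lambda$ and $\gamma$.*

*Proof.* Apply Theorem 2.3 with $q=\sqrt\gamma$ to $(1+\lambda z/(Nq))^N$. This shows that

$$J(z)=\sum_{m=0}^N\binom Nm(\lambda/N)^m\gamma^{\binom m2}z^m$$

has only real roots. Its coefficients are positive and $J(0)=1$, so $J(z)=\prod_i(1+x_iz)$ with all $x_i>0$.

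The coefficients of $J$ are rationals of polynomial length. By Cauchy's bound, applied to $J$ and its reversal, the absolute values of the roots lie between $2^{-b}$ and $2^b$ for some polynomially bounded $b$. It therefore suffices to find the roots, with multiplicities, to polynomially many bits. Square-free factorisation and bisection with Sturm sequences do this in polynomial time. □

**Proposition 3.5.** *There is an FPRAS for $\Psi_k$, given a network and $k$ in unary.*

*Proof.* Assume $k\ge1$, let $\alpha$ be the number of arcs, and put $N=\lceil 8\alpha k^2/\varepsilon\rceil$. We replace every arc $a$ by parallel *wires*. If $\gamma_a=0$, there is one wire, of weight $\lambda_a$. Otherwise there are $N$ wires, with the weights given by Lemma 3.4 for $(\lambda_a,\gamma_a)$.

Let $\Psi'$ be the total weight of the ordered $k$-tuples of wire-disjoint $s$–$t$ paths, where a tuple weighs the product of its wires. Such a tuple is obtained from a tuple $(P_1,\dots,P_k)$ in the original network by choosing, for each arc $a$, distinct wires for the $\ell=\ell_a$ paths that use it. If $\gamma_a=0$, these choices have total weight $\lambda_a^\ell\gamma_a^{\binom\ell2}$. Otherwise their total weight is

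$$\ell!\,e_\ell(x_1,\dots,x_N)=\lambda_a^{\ell}\gamma_a^{\binom\ell2}\prod_{i<\ell}\Big(1-\frac iN\Big).$$

The last product lies between $1-k^2/N$ and $1$. Therefore

$$e^{-\varepsilon/4}\,\Psi_k\le(1-\alpha k^2/N)\,\Psi_k\le\Psi'\le\Psi_k .$$

We now use the standard encoding of disjoint paths by a permanent. Write $x_v$ for the weight of a wire $v$. The rows of a matrix $M$ are the wires and new symbols $\sigma_1,\dots,\sigma_k$. Its columns are the wires and new symbols $\tau_1,\dots,\tau_k$. For wires $u,v$, the non-zero entries are:

- $M[u,u]=1$;
- $M[u,v]=x_v$ if $v$ starts where $u$ ends;
- $M[\sigma_i,v]=x_v$ if $v$ starts at $s$;
- $M[u,\tau_j]=1$ if $u$ ends at $t$.

Consider a bijection from rows to columns with non-zero product. Iterating it from $\sigma_i$ never repeats a wire, so it traces an $s$–$t$ path and ends at some $\tau_j$. By injectivity, the $k$ paths are wire-disjoint. The remaining wires are permuted among themselves, and acyclicity forces each to be fixed. Conversely, every tuple of wire-disjoint paths arises from exactly $k!$ bijections, one for each assignment of the $\tau_j$ to the paths. Thus $\operatorname{per}M=k!\,\Psi'$.

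A tuple uses at most $k\alpha$ wires. Replacing the wire weights by rational approximations with $\eta=\varepsilon/(4k\alpha)$ therefore changes $\Psi'$ by a factor within $e^{\pm\varepsilon/4}$. Finally, apply Theorem 2.2 with accuracy $\varepsilon/2$. □

**Complexity.** A laminar convex system on $n$ elements has $\alpha=O(n)$. Hence $\Phi_k$ is estimated from a single permanent of order $O(n^4/\varepsilon)$.

**Remark 3.6.** The real-rootedness of $J$ also underlies the study of the Ising model on line graphs by Bencs, Csikvári, and Regts (2021). Here the roots themselves become the weights of a gadget, which can be placed at any depth of the tree.

**Remark 3.7.** The quantity $\Psi_k$ is the Gibbs partition function, for Rosenthal's potential, of a symmetric congestion game with non-decreasing affine costs on an acyclic network. Proposition 3.5 approximates it at every temperature. Kleer (2021) studied Gibbs sampling for more general costs on extension-parallel networks.

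## 4. Complexity Classification of Soft Functional Dependencies

### 4.1 Definition and Examples of the Three Types

Let

$$\mathcal R=\{R_\delta:\delta\in\Delta\}\setminus\{U\},\qquad \mathcal P=\{L_\delta:\delta\in\Delta\}\cup\mathcal R .$$

As long as some member of $\mathcal P$ is contained in all remaining members, remove it. The removed sets form a chain, the *stem*. The remaining sets form the *crown* $\mathcal C$. We shall use three properties.

- Every stem member is contained in every crown member, and so is comparable with all of $\mathcal P$.
- A non-empty crown has at least two minimal members.
- A crown member that is comparable with all of $\mathcal P$ contains all minimal crown members.

**Definition 4.1.** *The set $\Delta$ has type I if $\mathcal C$ is empty. It has type II if $\mathcal C$ is non-empty, is disjoint from $\mathcal R$, and has no three pairwise incomparable members. Otherwise it has type III.*

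**Example 4.2.**

| $U$ | $\Delta$ | Stem | Crown | Type |
|:-:|:-:|:-:|:-:|:-:|
| $ABC$ | $A\to BC$ | $A$ | empty | I |
| $AB$ | $A\to B,\ B\to A$ | empty | $A,\ B$ | II |
| $ABCD$ | $\emptyset\to A,\ AB\to CD,\ ABC\to D,\ AD\to BC$ | $\emptyset,\ A$ | $AB,\ ABC,\ AD$ | II |
| $ABC$ | $A\to B,\ A\to C$ | $A$ | $AB,\ AC$ | III |
| $ABC$ | $A\to B,\ B\to A$ | empty | $A,\ B,\ AB$ | III |
| $ABC$ | $AB\to C,\ AC\to B,\ BC\to A$ | empty | $AB,\ AC,\ BC$ | III |

The first and fourth rows are equivalent as hard constraints, yet lie at opposite ends of the classification.

### 4.2 Algorithms for Types I and II

For $Z\subseteq U$, a *$Z$-block* is a maximal set of facts that agree on $Z$. The number of pairs in $E$ that agree on $Z$ is $\pi_Z(E)=\sum_G\binom{|E\cap G|}{2}$, summed over the $Z$-blocks $G$. Since $\mathrm{vio}_\delta=\pi_{L_\delta}-\pi_{R_\delta}$ and $\pi_U=0$,

$$W(E)=\prod_{f\in E}\lambda_f\prod_{Z\in\mathcal P}\kappa_Z^{\pi_Z(E)},\qquad\text{where}\quad \kappa_Z=\prod_{\delta:\,L_\delta=Z}\gamma_\delta\Big/\prod_{\delta:\,R_\delta=Z}\gamma_\delta .$$

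In particular, $\kappa_Z\le1$ whenever $Z\notin\mathcal R$.

**Proposition 4.3.** *The partition function is computable in polynomial time for type I, and has an FPRAS for type II.*

*Proof.* Let the stem be $B_1\subset\dots\subset B_r$, and put $B_0=\emptyset$. For a $B_i$-block $G$, define

$$F_{i,G}(z)=\sum_{E\subseteq G}z^{|E|}\prod_{f\in E}\lambda_f\prod_{Z\in\{B_{i+1},\dots,B_r\}\cup\mathcal C}\kappa_Z^{\pi_Z(E)} .$$

Then $\Phi=F_{0,D}(1)$. For $i<r$, every $Z$ in the last product contains $B_{i+1}$, so a pair that agrees on $Z$ lies in one $B_{i+1}$-block. Consequently,

$$F_{i,G}=\prod_{G'}\widehat F_{i+1,G'},$$

where $G'$ ranges over the $B_{i+1}$-blocks in $G$, and the hat multiplies the coefficient of $z^k$ by $\kappa_{B_{i+1}}^{\binom k2}$. It remains to find the polynomials $F_{r,G}$.

For type I, $F_{r,G}=\prod_{f\in G}(1+\lambda_fz)$.

For type II, Dilworth's theorem splits $\mathcal C$ into two chains. The blocks of the members of a chain form a laminar family, and $\kappa_Z\le1$ for all $Z\in\mathcal C$. So the coefficients of $F_{r,G}$ are the numbers $\Phi_k$ of a laminar convex system on $G$. Estimate them all within $e^{\pm\varepsilon/n}$ by Theorem 3.3. The recurrence expresses $\Phi$ as a polynomial in these numbers, of degree at most $n$ and with non-negative coefficients. The resulting estimate is therefore within $e^{\pm\varepsilon}$. □

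**Corollary 4.4.** *Marginals are computable in polynomial time for type I and have an FPRAS for type II. For both types, $\mu$ can be sampled within total variation distance $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$, and the probability of any fixed Boolean union of conjunctive queries has an FPRAS.*

*Proof.* By Remark 2.1, marginals and conditional marginals are ratios of partition functions, up to known factors. To sample, decide the facts one at a time using estimates of their conditional marginals (Jerrum, Valiant, & Vazirani, 1986).

For a query, we use the estimator of Karp, Luby, and Madras (1989). List the polynomially many minimal sets $F_1,\dots,F_m\subseteq D$ that satisfy it, and let $p_i$ be the probability that $F_i\subseteq E$. If $m=0$, the answer is zero. Otherwise choose $i$ with probability proportional to $p_i$, sample $E$ conditioned on $F_i\subseteq E$, and accept if no $F_j$ with $j<i$ is contained in $E$. The acceptance probability is the query probability divided by $\sum_ip_i$, and is at least $1/m$. Hence polynomially many trials suffice, as does inverse-polynomial accuracy in the $p_i$ and the samples. □

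### 4.3 Maximality of the Tractable Types

In the databases below, an attribute whose value is not specified takes a different value in every fact.

**Proposition 4.5.** *For type II, computing the partition function or marginals exactly is #P-hard.*

*Proof.* Take two minimal crown members $Y_1,Y_2$. Neither lies in $\mathcal R$, so $Y_i=L_{\delta_i}$ for some $\delta_i\in\Delta$. Moreover $R_{\delta_i}=U$, since otherwise $R_{\delta_i}$ would lie in $\mathcal C\cap\mathcal R$.

Given a bipartite graph with $n$ edges, create a fact for each edge. It is constant on $Y_1\cap Y_2$, and records the left end on $Y_1\setminus Y_2$ and the right end on $Y_2\setminus Y_1$. A pair violates $\delta_1$ or $\delta_2$ exactly when its edges meet. Set $\gamma_{\delta_1}=\gamma_{\delta_2}=2^{-n-1}$ and all other weights to $1$. Then $\lfloor\Phi\rfloor$ is the number of matchings.

Deleting $f$ multiplies $\Phi$ by one minus the marginal of $f$. So $n$ marginals determine $\Phi$. □

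For the rest of this subsection, $\Delta$ has type III. Give the FDs distinct powers of two $w_\delta\ge1$. If $\mathcal C\cap\mathcal R\neq\emptyset$, give the largest power to an FD with $R_\delta\in\mathcal C$. For $Z\in\mathcal P$ and $V\subsetneq U$, put

$$c(Z)=\sum_{\delta:\,L_\delta=Z}w_\delta-\sum_{\delta:\,R_\delta=Z}w_\delta,\qquad p(V)=\sum_{Z\in\mathcal P,\ Z\subseteq V}c(Z).$$

Every $c(Z)$ is a non-zero integer, and we call $Z$ *positive* or *negative* accordingly. The crown has a negative member or three pairwise incomparable members. Also $p(V)\ge0$, because it is the sum of $w_\delta$ over the FDs violated by a pair with agreement set $V$.

A *penalty instance* is a database $D$ with a list of *groups* $G\subseteq D$ and integer *coefficients* $a_G$ such that

$$p(\mathrm{agr}(f,g))=\sum_{G\ni f,g}a_G\qquad\text{for all distinct }f,g\in D.\tag{1}$$

Each group with $a_G\ge0$ also has an integer *target* $t_G$. All numbers are written in unary. With $m_G=|E\cap G|$, define

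$$\mathrm{pen}(E)=\sum_{a_G\ge0}a_G(m_G-t_G)^2+\sum_{a_G<0}|a_G|\,m_G(|G|-m_G).$$

All terms are non-negative. A group with positive coefficient contributes zero exactly when it meets its target. A group with negative coefficient contributes zero exactly when it is not *split*, that is, when $E$ contains all of it or none of it.

**Lemma 4.6.** *Given a penalty instance and $K\geq 1$ in unary, we can compute in polynomial time weights for which $W(E)=2^{K(\mathrm{pen}(\emptyset)-\mathrm{pen}(E))}$ for all $E\subseteq D$.*

*Proof.* The term of each group equals $2a_G\binom{m_G}{2}$ plus an affine function of $m_G$ with integer coefficients. By (1), there are polynomially bounded integers $u_f$ with

$$\mathrm{pen}(E)=\mathrm{pen}(\emptyset)+2\sum_\delta w_\delta\,\mathrm{vio}_\delta(E)-\sum_{f\in E}u_f .$$

Take $\gamma_\delta=2^{-2Kw_\delta}$ and $\lambda_f=2^{Ku_f}$. □

**Proposition 4.7.** *Computing the minimum of $\mathrm{pen}$ is NP-hard.*

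*Proof.* There are four constructions. In each, all agreement sets are proper subsets of $U$, so the facts are distinct.

**Case 1: there are pairwise incomparable $Y_1,Y_2,Y_3\in\mathcal C$, and every crown member contained in one of them is positive.**

Let $I=Y_1\cap Y_2\cap Y_3$, and let $\{i,j,k\}=\{1,2,3\}$ throughout. Take a tripartite graph with classes $O_1,O_2,O_3$. We may assume that its degrees are even and its number of edges is divisible by three.

Create a fact for each triangle $v_1v_2v_3$, where $v_i\in O_i$. It is constant on $I$, records $v_i$ on $(Y_j\cap Y_k)\setminus Y_i$, and records the edge $v_jv_k$ on $Y_i\setminus(Y_j\cup Y_k)$. Two triangles have agreement set $Y_i$ if they share $v_jv_k$. It is $Y_j\cap Y_k$ if they share only $v_i$, and $I$ if they are disjoint. Hence the following groups satisfy (1).

| Group | Coefficient | Target |
|:--|:--|:--|
| all facts | $p(I)$ | a third of the number of edges |
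| triangles on a vertex $v\in O_i$ | $p(Y_j\cap Y_k)-p(I)$ | $\deg(v)/2$ |
| triangles on an edge between $O_j$ and $O_k$ | $p(Y_i)-p(Y_i\cap Y_j)-p(Y_i\cap Y_k)+p(I)$ | $1$ |

The second coefficient sums $c$ over the members contained in $Y_j\cap Y_k$ but not in $Y_i$. The third sums $c$ over those contained in $Y_i$ but in neither $Y_j$ nor $Y_k$, and these include $Y_i$. No stem member occurs in either sum. So the second coefficient is non-negative and the third is positive. It follows that $\mathrm{pen}(E)=0$ exactly when $E$ partitions the edges into triangles.

If Case 1 does not apply, the crown has a negative member. Choose a minimal one, $Z$, and let $\mathcal Q$ consist of the members of $\mathcal P$ properly contained in $Z$. All crown members in $\mathcal Q$ are positive. The family $\mathcal Q$ is non-empty because $p(Z)\ge0$. It has at most two maximal members, since three would give Case 1.

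In Cases 2 and 3 we reduce from 3-Dimensional Matching. Its element classes are $O_1,O_2,O_3$ and its set of triples is $\mathcal S$. We assume that every element lies in some triple.

**Case 2: $\mathcal Q$ is not a chain.**

We choose parameters in one of two ways.

- If $\mathcal Q$ has two maximal members, call them $Y_1,Y_2$, and put $X=Z$ and $b=M=0$.
- Otherwise let $X$ be the greatest member of $\mathcal Q$, and let $Y_1,Y_2\in\mathcal Q$ be incomparable. Put $b=p(X)-p(Y_1)-p(Y_2)+p(Y_1\cap Y_2)$ and $M=b+2$. Here $b>0$, since it sums $c$ over crown members of $\mathcal Q$, including $X$.

Let $I=Y_1\cap Y_2$ and $a_i=p(Y_i)-p(I)$. Each $a_i$ is positive, since it sums $c$ over crown members of $\mathcal Q$, including $Y_i$. With either choice of parameters,

$$p(Z)=p(I)+a_1+a_2+b+c(Z).$$

We adapt a gadget of Lenstra, Shmoys, and Tardos (1990). A *cell* is a pair $(s,e)$ with $e\in s\in\mathcal S$. If $e\in O_1$, the cell is *heavy* and consists of two *bundles*, with $M$ and $M+2$ facts. Any other cell is a single bundle with one fact.

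A fact is constant on $I$. It records $s$ on $Y_1\setminus Y_2$, $e$ on $Y_2\setminus Y_1$, its cell on $X\setminus(Y_1\cup Y_2)$, and its bundle on $Z\setminus X$. The agreement set of two facts is $Z$ within a bundle, and $X$ across the two bundles of a cell. For different cells it is $Y_1$ if they share $s$, $Y_2$ if they share $e$, and $I$ otherwise. Hence the following groups satisfy (1). Here $d_e$ is the number of triples containing $e$.

| Group | Coefficient | Target |
|:--|:--|:--|
| all facts | $p(I)$ | $(M+2)\lvert\mathcal S\rvert$ |
| facts of a triple $s$ | $a_1$ | $M+2$ |
| facts of an element $e\in O_1$ | $a_2$ | $(M+2)d_e-2$ |
| facts of an element $e\notin O_1$ | $a_2$ | $1$ |
| a heavy cell | $b$ | $M+1$ |
| a bundle of a heavy cell | $c(Z)$ | none |

A heavy cell and its bundles contribute at least $b$, with equality exactly when $E$ takes one bundle in full and nothing from the other. This is immediate when $M=0$. When $M=b+2$, splitting a bundle costs at least $M-1>b$, and taking both bundles or neither costs $b(M+1)^2>b$.

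So $\mathrm{pen}(E)\ge b|\mathcal S|$. Suppose that equality holds. Then each triple takes either its larger bundle alone, or its smaller bundle and both its single facts. The element targets say that the triples of the second kind cover each element exactly once. Conversely, a perfect three-dimensional matching gives a set $E$ attaining equality.

It remains to treat the case in which $\mathcal Q$ is a chain. Let $X$ be its greatest member, so that $p(Z)=p(X)+c(Z)$. Since $Z$ does not contain two incomparable members, some member of $\mathcal P$ is incomparable with $Z$. Choose a minimal such $Y$, and put $I=X\cap Y$. Every member properly contained in $Y$ lies in $\mathcal Q$, and so is contained in $I$. Therefore

$$p(Y)=p(I)+c(Y),\qquad p(Y\cap Z)=p(I).$$

Suppose that $Y$ is negative and $X\not\subseteq Y$. Let $V$ be the least member of $\mathcal Q$ not contained in $Y$. Then $V$ is positive and is minimal among the members incomparable with $Y$. Also, $Y$ is a minimal negative crown member, and the members below it form a chain. Replacing $(Z,Y)$ by $(Y,V)$ thus leads to Case 3. So only two cases remain.

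**Case 3: $\mathcal Q$ is a chain and $Y$ is positive.**

Put $a=p(X)-p(I)$. This sums $c$ over crown members of $\mathcal Q$, so $a\ge0$.

Create a fact $(s,e,i)$ for all $e\in s\in\mathcal S$ and $i\in\{0,1\}$. It is constant on $I$. It records $s$ on $X\setminus Y$, $i$ on $(Y\cap Z)\setminus X$, and $(s,i)$ on $Z\setminus(X\cup Y)$. If $i=1$, it also records $e$ on $Y\setminus Z$.

Two facts with the same $s$ have agreement set $Z$ if they have the same $i$, and $X$ otherwise. Two facts with different $s$ have agreement set $Y$ if they have the same $e$ and both have $i=1$. Otherwise their agreement set is $I$ or $Y\cap Z$. Hence the following groups satisfy (1).

| Group | Coefficient | Target |
|:--|:--|:--|
| all facts | $p(I)$ | $3\lvert\mathcal S\rvert$ |
| the six facts with a given $s$ | $a$ | $3$ |
| the three facts with given $s$ and $i$ | $c(Z)$ | none |
| the facts with a given $e$ and $i=1$ | $c(Y)$ | $1$ |

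If $\mathrm{pen}(E)=0$, the last two rows show that the triples whose facts with $i=1$ are chosen form a perfect matching. Conversely, given a perfect matching, choose the facts with $i=1$ for its triples and those with $i=0$ for all other triples. This has penalty zero.

**Case 4: $\mathcal Q$ is a chain, $Y$ is negative and $X\subseteq Y$.**

Now $I=X$. Put $q=p(I)$. Then $q\ge1$, because $q+c(Z)=p(Z)\ge0$. Take a simple graph with an even number $\nu$ of vertices and with $m$ edges, and put $M=|c(Y)|m+2$.

Create $M$ facts for each vertex $v$, and associate a different one of them with each edge at $v$. A fact is constant on $Y\cap Z$ and records $v$ on $Z\setminus Y$. If it is associated with an edge, it records that edge on $Y\setminus Z$.

Two facts of a vertex have agreement set $Z$, the two facts of an edge have $Y$, and all other pairs have $Y\cap Z$. Hence the following groups satisfy (1).

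| Group | Coefficient | Target |
|:--|:--|:--|
| all facts | $q$ | $M\nu/2$ |
| the facts of a vertex | $c(Z)$ | none |
| the two facts of an edge | $c(Y)$ | none |

Splitting a vertex group costs at least $M-1>|c(Y)|m$. If none is split but the number of chosen vertices is not $\nu/2$, the cost is at least $M^2$. Every other $E$ is a bisection, and its penalty is $|c(Y)|$ times the number of cut edges. So the minimum penalty determines the size of a minimum bisection. □

**Proposition 4.8.** *For type III and any fixed $d$, it is NP-hard to approximate $\Phi$ within a factor $2^{n^d}$. It is also NP-hard to approximate marginals within additive error $1/4$. Unless NP = RP, neither task has a randomised polynomial-time algorithm, and $\mu$ cannot be sampled in polynomial time within total variation distance $1/4$.*

*Proof.* Apply Lemma 4.6, and let $h=\mathrm{pen}(\emptyset)-\min_E\mathrm{pen}(E)$. Then

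$$Kh\le\log_2\Phi\le Kh+n .$$

If $K>2n^d+n$, an approximation within a factor $2^{n^d}$ determines the integer $h$.

Next take $K=2n+1$. Every set that does not minimise $\mathrm{pen}$ has probability at most $2^{-K}<4^{-n}$. Using Remark 2.1, decide the facts in turn, including a fact when its estimated conditional marginal is at least $1/2$. Each decision has true conditional probability at least $1/4$. The final set has probability at least $4^{-n}$, and so is a minimiser.

Finally, with $K=n+3$, a sample from $\mu$ is a minimiser with probability at least $7/8$.

Each claim now follows from Proposition 4.7. For randomised algorithms, we use that NP $\subseteq$ BPP implies NP = RP. □

### 4.4 The Trichotomy

Propositions 4.3, 4.5 and 4.8, together with Corollary 4.4, give the classification.

**Theorem 4.9.** *Let $\Delta$ be any set of functional dependencies, with all weights part of the input.*

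1. *If $\Delta$ has type I, the partition function and marginals are computable in polynomial time.*
2. *If $\Delta$ has type II, they are #P-hard to compute, but have an FPRAS.*
3. *If $\Delta$ has type III, they have no FPRAS unless NP = RP. Moreover, it is NP-hard to approximate the partition function within $2^{n^d}$ for any fixed $d$, or marginals within additive error $1/4$.*

*For types I and II, approximate sampling takes polynomial time, and the probability of every fixed Boolean union of conjunctive queries has an FPRAS. For type III, polynomial-time approximate sampling implies NP = RP.*

## 5. Conclusions

We have determined which sets of soft functional dependencies admit exact inference and which admit approximate inference. Laminarity and convexity describe the boundary. One laminar family can be summed out exactly, whatever its costs. Two laminar families with convex quadratic costs lead to a flow network, and from there to a permanent, even when they lie within the blocks of a common stem. A third incomparable attribute set, or a concave term outside the stem, makes approximation NP-hard.

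Two questions remain. Our inapproximability proofs let the factors $\gamma_\delta$ tend to zero, so they do not classify the problem when these factors are fixed constants. Also, the wire construction needs real roots, which convexity alone does not provide, so it does not extend Theorem 3.3 to arbitrary convex cardinality costs.
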